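\documentclass[conference,10pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand\Sp{\mathcal{S}}
\newcommand\Psh{\mathcal{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\E{\mathcal{E}}
\newcommand\A{\mathcal{A}}
\newcommand\B{\mathcal{B}}
\newcommand\NN{\mathbb{N}}
\newcommand\one{\mathbf{1}}\newcommand\Alg{\mathsf{Alg}}
\newcommand\Cond{\mathsf{Cond}}
\newcommand\Comp{\mathsf{Comp}}
\newcommand\Plex{\mathsf{Plex}}
\newcommand\Free{\mathsf{Free}}
\newcommand\Frm{\mathsf{Frm}}
\newcommand\Cell{\mathsf{Cell}}
\newcommand\At{\mathsf{At}}
\newcommand\sh{\mathsf{sh}}
\newcommand\Spine{\mathsf{Sp}}
\newcommand\Map{\mathrm{Map}}
\newcommand\Br{\mathrm{Br}}
\DeclareMathOperator*{\colim}{colim}

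\begin{document}

\title{Homotopy Computads Are Presheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Computads are the cell-by-cell presentations of free higher
  categories. For strict $n$-categories they fail to form a presheaf
  category as soon as $n\ge 3$. We prove that this defect disappears
  for $(\infty,n)$-categories: for every $n\le\omega$, their computads
  are the presheaves on a direct $\infty$-category of shapes, and an
  $(\infty,n)$-category is free in at most one way. The presheaf
  theorem holds for every polynomial monad on presheaves of spaces
  over a direct $\infty$-category. The proof makes the universe into an
  algebra for the monad, with all coherences supplied by a universal
  property.
\end{abstract}

\section{Introduction}

A free higher category is built one dimension at a time. One chooses
some objects, then some arrows between them, then some $2$-cells between
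composites of those arrows, and so on. The record of these choices is
called a \emph{computad}~\cite{street} or
\emph{polygraph}~\cite{burroni}, and computads are to higher categories
what CW complexes are to spaces. One would like them to be as manageable
as simplicial sets. There should be a fixed stock of shapes, each
generator should have exactly one of these shapes, and a computad should
be just a presheaf on the category which the shapes form.

Is this so? Carboni and Johnstone~\cite{cj} asserted it for strict
$n$-categories, but it is true only for $n\le 2$: Makkai and
Zawadowski~\cite{mz} showed that strict $3$-computads are not even
cartesian closed. The cause is the Eckmann--Hilton argument. Take a
computad with one object and two $2$-cells $a,b$ on its identity arrow.
Its product with itself has four $2$-cells, and the composites
\[ (a,a)\,(b,b) \qquad\text{and}\qquad (a,b)\,(b,a) \]
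are distinct. Yet they have the same two projections, because $ab=ba$.
So the free functor does not preserve pullbacks, and a $3$-cell attached
along $ab$ has no well defined shape.

The problem since then has been to find the setting in which the
statement is true. Batanin~\cite{batanin-slices} studied it for globular
operads. Henry~\cite{henry} proved it for polygraphs without identity
boundaries, and proposed extending his criterion to all polynomial monads
on presheaves over a direct category. This work concerns \emph{sets} of
cells. In an $(\infty,2)$-category, $a$ and $b$ commute only by a
braiding, which remembers that they have been exchanged. One may
therefore hope that computads for $(\infty,n)$-categories are presheaves
with no restriction at all. For $n\le2$ this follows from the formula for
the free $\infty$-category on a graph. Beyond that, it seems to require
knowing the cells of a pushout of weak higher categories, and these have
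been computed only for special presentations. To our knowledge, the
question has been open for every $n\ge3$.

Our way around this computation has a parallel in the work of Finster, Allioux
and Sozeau~\cite{fas}. Following Baez and Dolan~\cite{bd}, they build an
opetopic type as a tower, in which each floor is a family over the frames
that a polynomial monad generates from the floors below. They handle
cartesian maps as dependent families. Above all, they obtain each
coherence from a contractible space, so that the structure they seek on a
type both exists and is unique.

A computad is a tower of the same kind, with many-to-many cells allowed,
and a similar uniqueness holds for the universe in which its families
take their values. A polynomial monad acts on the category of families
and pullback squares. The universal family is terminal in that category,
so it is an algebra in exactly one way. The resulting algebra classifies
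the maps along which factorizations lift uniquely, known as
\emph{Conduch\'e maps}. Such a map into a free algebra can therefore be
specified one generator at a time, and the shapes of cells can be read
off without computing any pushout. We arrive at the following result.

\begin{thm*}
  For every $0\le n\le\omega$ there are a small direct
  $\infty$-category $\Plex_n$ and equivalences
  \[ \Psh(\Plex_n)\;\simeq\;\Comp_n\;\simeq\;\Free_n . \]
  Here $\Comp_n$ is the $\infty$-category of computads for
  $(\infty,n)$-categories, and $\Free_n$ is that of free
  $(\infty,n)$-categories and Conduch\'e functors. The first
  equivalence holds for the computads of any polynomial monad on
  presheaves of spaces over a direct $\infty$-category.
\end{thm*}

Thus computads form an $\infty$-topos, and being free is a property of an
$(\infty,n)$-category. The Eckmann--Hilton argument survives in a
harmless form: some shapes have braid groups as their automorphisms.

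\subsection{Related Work}

Earlier positive answers either restrict the generators or change the
monad. We describe both, and then the earlier uses of our main tool.

\subsubsection{Restricted Generators}

Many-to-one strict computads form a presheaf category~\cite{hmz}, and so
do those in which no generator has an identity as its
source~\cite{henry}. We borrow the word \emph{plex} from~\cite{henry},
and the strategy of gluing on one dimension at a time from~\cite{cj}. On
the homotopical side, the pasting theorems of Campion~\cite{campion} and
Chanavat~\cite{chanavat} identify the free weak category with the free
strict one for certain presentations. Our theorem allows all
presentations, including those for which the two differ.

\subsubsection{Algebraic Weak Categories}

Batanin~\cite{batanin-slices} gave a sufficient condition for the
computads of a globular operad to be presheaves. Dean, Finster, Markakis,
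Reutter and Vicary~\cite{dfmrv} proved the presheaf property for
Batanin's weak $\omega$-categories. There the cells form sets, and each
coherence is a further syntactic cell. The resulting ordinary category
records this syntax, and is a different object from the
homotopy-invariant $\infty$-category studied here. We make no claim to
classify the monads on presheaves of \emph{sets} whose computads are
presheaves.

\subsubsection{Conduch\'e Functors}

Guetta~\cite{guetta} proved that a strict $\omega$-category with a
discrete Conduch\'e functor to a free one is free.
Theorem~\ref{thm:slice} is a homotopical version of this together with a
converse, which is false strictly. Loubaton~\cite{loubaton} proved that
base change along a discrete Conduch\'e functor of
$(\infty,\omega)$-categories preserves colimits, which gives the second
half of Theorem~\ref{thm:descent} in that case. Ayala and
Francis~\cite{af} classified exponentiable functors of
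$\infty$-categories by correspondences. For commutative monoids, our
Conduch\'e maps are the equifibered maps of Barkan and
Steinebrunner~\cite{bs}, who use them to characterize the free maps
between free monoids. The uniqueness of generators for strict
$\omega$-categories is due to Makkai~\cite{makkai}.

\subsection{Preliminaries}

We work in classical higher category theory. We use neither the type theory
of~\cite{fas} nor its theorems. From now on
``category'' means $\infty$-category, and limits and colimits are taken in
that sense. We write $\Sp$ for spaces, $\Psh(\mathcal C)$ for presheaves
of spaces, and $\sum_{b\in B}E_b$ for the total space of a family. A
monomorphism of spaces is an inclusion of components.

A small category is \emph{direct} if its objects are assigned dimensions
in $\NN$, preserved by equivalences and strictly raised by all other
morphisms. Automorphisms are allowed.

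We use four standard facts.
\begin{itemize}
\item Presheaf categories satisfy descent: if $X=\colim X_i$, then
  $\Psh(\mathcal C)_{/X}\simeq\lim\Psh(\mathcal C)_{/X_i}$, and every
  $Y\to X$ is the colimit of its pullbacks~\cite[6.1.3.9]{htt}.
\item A presheaf on a presentable category is representable if and only
  if it takes colimits to limits~\cite[5.5.2.2]{htt}.
\item In a presentable category, the maps right orthogonal to a small set
  of maps are the right class of a factorization
  system~\cite[5.5.5.7]{htt}.
\item The forgetful functor from the algebras of a monad creates
  limits~\cite[4.2.3.3]{ha}.
\end{itemize}

\section{A Universe of Conduch\'e Maps}

Colimits of algebras are hard to describe, and pullback does not preserve
them in general. In this section we show that, as far as Conduch\'e maps
can tell, they behave exactly like colimits of spaces.

\subsection{Polynomial Monads}

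Fix a direct category $\EE$, put $\E=\Psh(\EE)$, and identify each
$e\in\EE$ with the presheaf it represents. A monad $T$ on $\E$ is
\emph{polynomial}~\cite{ghk,ch} if the naturality squares of its unit
$\eta$ and multiplication $\mu$ are pullbacks, and the functor
$\E\to\E_{/T1}$ induced by $T$ has a left adjoint. Writing $A_s$ for the
value of this left adjoint at $s:e\to T1$, we have
\begin{equation}
  \label{eq:poly}
  TX(e)\;\simeq\sum_{s\in T1(e)}\Map(A_s,X).
\end{equation}
We think of $s$ as an operation and of $A_s$ as its arity. Such a monad
preserves pullbacks and is accessible, so its category $\Alg$ of algebras
is presentable. We also write $TK$ for the free algebra on $K$. The
identity of $A_s$ determines a cell $e\to TA_s$, and hence a map of
algebras $Te\to TA_s$.

The main example is the free $\omega$-category monad on globular spaces,
recalled in Section~\ref{sec:cats}. The monads for $\infty$-operads and
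for multiple categories are further examples~\cite{ch}. Until
Section~\ref{sec:cats}, $T$ is arbitrary.

\subsection{Conduch\'e Maps}

\begin{defn}
  A map of algebras $p:Y\to X$ is \textbf{Conduch\'e} if the square
  \[
    \begin{tikzcd}
      TY \ar[r] \ar[d,"Tp"'] & Y \ar[d,"p"] \\
      TX \ar[r] & X
    \end{tikzcd}
  \]
  formed by the structure maps is a pullback. We write $\Cond(X)$ for
  the full subcategory of $\Alg_{/X}$ on the Conduch\'e maps.
\end{defn}

The condition says that each way of writing $p(y)$ as a composite lifts
uniquely to $y$. It mirrors the algebraic extensions of~\cite{fas}, in
which lifts of the inputs determine a lift of the output.

\begin{lem}
  \label{lem:cond}
  \begin{enumerate}
  \item The Conduch\'e maps are those right orthogonal to all the maps
    $Te\to TA_s$. In particular they are stable under pullback, and
    $\Cond(X)$ is reflective in $\Alg_{/X}$.
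  \item For $K\in\E$, the functor $Y\mapsto K\times_{TK}Y$ is an
    equivalence $\Cond(TK)\simeq\E_{/K}$, with inverse $B\mapsto TB$.
  \end{enumerate}
\end{lem}

\begin{proof}
  The map $TY(e)\to TX(e)\times_{X(e)}Y(e)$ lies over $T1(e)$. By
  \eqref{eq:poly}, its fibre over $s$ is
  \[ \Map(A_s,Y)\to\Map(A_s,X)\times_{X(e)}Y(e). \]
  This proves the first claim.

  The two functors in the second claim form an adjunction between
  $\E_{/K}$ and $\Alg_{/TK}$. Its unit is invertible since $\eta$ is
  cartesian, and $TB\to TK$ is Conduch\'e since $\mu$ is cartesian. Let
  $Y\to TK$ be Conduch\'e and put $B=K\times_{TK}Y$. Then $TB\to TY$ is a
  base change of $T\eta_K$, and $TY\to Y$ is the base change of $\mu_K$.
  So the counit $TB\to Y$ is a base change of
  $\mu_K\circ T\eta_K=\mathrm{id}$.
\end{proof}

\subsection{The Universe as an Algebra}

We need a bound on size. Let $\lambda$ be an infinite cardinal such that
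the category of elements of each $A_s$ has a model with at most $\lambda$
simplices. All sufficiently large cardinals qualify. Call a map $Y\to X$
in $\E$ \emph{bounded} if every fibre of every $Y(e)\to X(e)$ has a model
with at most $2^\lambda$ simplices.

The functor $T$ preserves bounded maps. Indeed, by \eqref{eq:poly} a
fibre of $TY(e)\to TX(e)$ is a limit of fibres of $Y\to X$, indexed by the
elements of some $A_s$, and $(2^\lambda)^\lambda=2^\lambda$.

For algebras $W$ and $X$, let $\Phi_W(X)$ be the space of diagrams of
algebras
\[ X\xleftarrow{\;p\;}Y\xrightarrow{\;w\;}W \]
in which $p$ is bounded and Conduch\'e. Pullback makes $\Phi_W$ a presheaf
on $\Alg$.

\begin{prop}
  \label{prop:universe}
  The presheaf $\Phi_W$ is representable.
\end{prop}

\begin{proof}
  Let $\B$ be the category of all diagrams $X\leftarrow Y\to W$ in $\E$
  with $W$ fixed, that is, the slice of the arrow category of $\E$ over
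  $W\to1$. Let $\A$ be the corresponding category of diagrams of
  algebras. The forgetful functor $\A\to\B$ is monadic by the Barr--Beck
  theorem~\cite[4.7.3.5]{ha}. Its monad $T_W$ sends $(p,w)$ to
  \[ TX\leftarrow TY\to TW\to W. \]

  Let $\B_0\subset\B$ be the subcategory whose objects have $p$ bounded,
  and whose morphisms are those for which the square between the two maps
  $p$ is a pullback. The functor $\B_0\to\E$ which remembers $X$ is a
  right fibration with small fibres. The corresponding presheaf takes
  colimits to limits, by descent in $\E$. For a compatible family of
  bounded maps $Y_i\to X_i$ glues to a bounded map $Y\to\colim X_i$, and
  the maps $Y_i\to W$ glue because $Y=\colim Y_i$. So this presheaf is
  representable, and $\B_0$ has a terminal object.

  The functor $T_W$ preserves $\B_0$, because $T$ preserves pullbacks and
  bounded maps. Its unit and multiplication have components in $\B_0$,
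  because $\eta$ and $\mu$ are cartesian. Hence $T_W$ restricts to a
  monad on $\B_0$. In detail, consider the endofunctors of $\B$ which
  preserve $\B_0$, and the transformations whose components at objects of
  $\B_0$ lie in $\B_0$. These form a monoidal subcategory of the
  endofunctors of $\B$, and it acts on $\B_0$. A monad or an algebra
  factors through a subcategory as soon as its objects and structure maps
  do, so no coherence has to be checked.

  For the same reason, the algebras of the restricted monad form a
  subcategory $\A_0\subset\A$. Its objects are those for which $p$ is
  bounded and the structure map lies in $\B_0$. The latter condition says
  exactly that $p$ is Conduch\'e. Its morphisms are again the pullback
  squares. Thus $\A_0\to\Alg$ is the right fibration associated with
  $\Phi_W$.

  Finally, $\A_0\to\B_0$ creates limits. So $\A_0$ has a terminal object,
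  which is to say that $\Phi_W$ is representable.
\end{proof}

When $W=1$, the representing algebra is the universe of bounded families
in $\E$. This is the step which has no counterpart for presheaves of
sets, since families of sets have automorphisms and so are not classified
by a set.

\begin{thm}
  \label{thm:descent}
  Let $X=\colim_i X_i$ be a small colimit in $\Alg$. Then pullback
  induces an equivalence
  \[ \Cond(X)\simeq\lim_i\Cond(X_i). \]
  Moreover, every $Y\in\Cond(X)$ is the colimit in $\Alg$ of the algebras
  $Y_i=X_i\times_XY$.
\end{thm}

\begin{proof}
  Proposition~\ref{prop:universe} gives $\Phi_W(X)\simeq\lim\Phi_W(X_i)$
  for all $W$ and all large $\lambda$. Any small family of maps is
  bounded for some $\lambda$. Taking $W=1$, we conclude that the functor
  in the statement is essentially surjective.

  Now fix $Y$, and choose $\lambda$ so that $Y\to X$ is bounded. The fibre
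  of $\Phi_W(X)\to\Phi_1(X)$ over $Y$ is $\Map(Y,W)$. Comparing fibres
  gives $\Map(Y,W)\simeq\lim\Map(Y_i,W)$ for every $W$, so
  $Y=\colim Y_i$. Hence for any $Z\in\Cond(X)$ we have
  \[ \Map_{/X}(Y,Z)\simeq\lim\Map_{/X}(Y_i,Z)
     \simeq\lim\Map_{/X_i}(Y_i,Z_i), \]
  and the functor is fully faithful.
\end{proof}

\section{Computads}
\label{sec:computads}

We now define the computads of $T$ and prove that they are presheaves.
For $e\in\EE$, let $\partial e\subset e$ be the subpresheaf of maps into
$e$ from objects of smaller dimension. Let $\EE_k$ be the space of objects
of dimension $k$. An algebra $X$ has spaces of \emph{$k$-cells} and of
\emph{$k$-frames},
\[
  \Cell_kX=\sum_{e\in\EE_k}X(e),\quad
  \Frm_kX=\sum_{e\in\EE_k}\Map(\partial e,X),
\]
and a boundary map $\Cell_kX\to\Frm_kX$. In the globular case, a
$k$-frame is a parallel pair of $(k-1)$-cells.

\begin{defn}
  The category $\Comp_k$ of \textbf{$k$-computads} and the functor
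  $F:\Comp_k\to\Alg$ are defined together. The category $\Comp_{-1}$ is a
  point, which $F$ sends to $T\emptyset$. For $k\ge0$, $\Comp_k$ is the
  comma category of pairs
  \[ Q=(Q',\;G\to\Frm_kFQ') \]
  with $Q'\in\Comp_{k-1}$ and $G\in\Sp$. Writing $\partial e_g\to FQ'$ for
  the frame of $g\in G$, we define $FQ$ by the pushout of algebras
  \begin{equation}
    \label{eq:attach}
    \begin{tikzcd}
      \colim_{g\in G}T\partial e_g \ar[r] \ar[d] & FQ' \ar[d] \\
      \colim_{g\in G}Te_g \ar[r] & FQ.
    \end{tikzcd}
  \end{equation}
  Finally, $\Comp_\omega=\lim_k\Comp_k$, and $FQ=\colim_kFQ_{\le k}$,
  where $Q_{\le k}$ is the image of $Q$ in $\Comp_k$.
\end{defn}

We write $G_k(Q)$ for the space of $k$-dimensional generators. By
\eqref{eq:attach}, a map $FQ\to X$ consists of a map $FQ'\to X$ and a lift
of $G\to\Frm_kX$ to $\Cell_kX$. In particular, each generator gives a cell
of $FQ$. This is the usual definition~\cite{street,batanin-slices}, read
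in spaces. We will see in Section~\ref{sec:examples} why the generators
must be allowed to form a space.

\subsection{Computads over a Computad}

\begin{thm}
  \label{thm:slice}
  Let $Q\in\Comp_n$ with $n\le\omega$. Then $F$ induces an equivalence
  \[ (\Comp_n)_{/Q}\simeq\Cond(FQ). \]
  The inverse $\Psi$ satisfies
  \begin{equation}
    \label{eq:inverse}
    G_k(\Psi Y)\simeq G_k(Q)\times_{\Cell_kFQ}\Cell_kY.
  \end{equation}
\end{thm}

\begin{proof}
  We first treat finite $n=k$ by induction. For $k=-1$, both sides are a
  point by Lemma~\ref{lem:cond}. Let $Q=(Q',G)$. Applying
  Theorem~\ref{thm:descent} and Lemma~\ref{lem:cond} to
  \eqref{eq:attach}, we obtain
  \begin{equation}
    \label{eq:glue}
    \Cond(FQ)\simeq\Cond(FQ')\times_{\lim_g\E_{/\partial e_g}}
    \lim_g\E_{/e_g}.
  \end{equation}
  This equivalence sends $Y$ to its pullbacks
  \[ Y'=FQ'\times_{FQ}Y,\qquad B_g=e_g\times_{FQ}Y. \]

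  Since $\EE$ is direct, $\EE_{/e}$ is obtained from the category of
  elements of $\partial e$ by adjoining a terminal object. So a presheaf
  $B$ over $e$ is the same as a presheaf $B'$ over $\partial e$, a space
  $H_e$, and a map from $H_e$ to the sections of $B'$. Here $H_e$ is the
  fibre of $B$ over the identity of $e$. Moreover
  \begin{equation}
    \label{eq:onecell}
    B\simeq B'\sqcup_{H_e\times\partial e}(H_e\times e).
  \end{equation}
  Indeed, both sides agree with $B'$ in dimensions below that of $e$, and
  with $H_e\times e$ in all other dimensions.

  Applying this to each $g$, we identify the right side of
  \eqref{eq:glue} with the category of pairs
  \[ (Y'\in\Cond(FQ'),\;\;H\to G\times_{\Frm_kFQ'}\Frm_kY'). \]
  By induction, $Y'=FP'$ for a unique computad $P'$ over $Q'$, so this
  category is $(\Comp_k)_{/Q}$. We have constructed an equivalence
  \[ \Psi:\Cond(FQ)\to(\Comp_k)_{/Q},\qquad \Psi Y=(P',H), \]
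  where $H=G\times_{\Cell_kFQ}\Cell_kY$.

  The projections $Y'\to Y$ and $H\to\Cell_kY$ define a map
  $\varepsilon:F\Psi Y\to Y$ over $FQ$, natural in $Y$. By the second
  half of Theorem~\ref{thm:descent} and Lemma~\ref{lem:cond}, $Y$ is the
  pushout of
  \[ Y'\leftarrow\colim_gTB'_g\to\colim_gTB_g. \]
  By \eqref{eq:onecell}, the right hand map is a pushout of
  \[ \colim_{h\in H}T\partial e_h\to\colim_{h\in H}Te_h. \]
  Pasting the two pushouts gives the square \eqref{eq:attach} for
  $\Psi Y$. Hence $\varepsilon$ is an equivalence. So $F\Psi$ is the
  inclusion of $\Cond(FQ)$ in $\Alg_{/FQ}$, and $F$ is inverse to $\Psi$.
  Formula \eqref{eq:inverse} in lower dimensions follows from the same
  formula for $Y'$.

  By construction, $\Psi$ and $\varepsilon$ are compatible with
  truncation. The case $n=\omega$ therefore follows by applying
  Theorem~\ref{thm:descent} to $FQ=\colim_kFQ_{\le k}$.
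\end{proof}

\subsection{Shapes}

The category $\Comp_n$ has a terminal object $\one$, which has one
generator for each frame:
\[ G_k(\one)=\Frm_kF\one_{\le k-1}. \]
Theorem~\ref{thm:slice} identifies $\Comp_n$ with $\Cond(F\one)$, and this
is enough to give every cell a shape.

\begin{cor}
  \label{cor:shape}
  For each $K\in\E$ and $s:K\to F\one$ there is a computad $\sh(s)$ such
  that, naturally in $P$, the space $\Map(\sh(s),P)$ is the space of lifts
  of $s$ to $FP$. Consequently
  \[ FP(e)\;\simeq\sum_{s\in F\one(e)}\Map(\sh(s),P), \]
  and $F$ preserves pullbacks.
\end{cor}

\begin{proof}
  By Lemma~\ref{lem:cond}, the object $TK\to F\one$ has a reflection in
  $\Cond(F\one)$. Let $\sh(s)$ be the corresponding computad. The formula
  follows by summing over $s$, and its right side preserves pullbacks.
\end{proof}

Let $t:\partial e\to F\one_{\le k-1}$ be a $k$-frame. Its shape is a
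$(k-1)$-computad, which comes with a universal lift
$\partial e\to F\,\sh(t)$. The \emph{plex} $\langle t\rangle$ is obtained
by attaching one $k$-generator along this lift. We regard it as an
$n$-computad for every $n\ge k$, with no further generators. Let $\Plex_n$
be the full subcategory of $\Comp_n$ on the plexes.

\begin{thm}
  \label{thm:presheaf}
  For every $n\le\omega$, the category $\Plex_n$ is small and direct, and
  the restricted Yoneda functor
  \[ R:\Comp_n\to\Psh(\Plex_n) \]
  is an equivalence. The space of $k$-dimensional plexes is
  $\Frm_kF\one_{\le k-1}$.
\end{thm}

\begin{proof}
  A map $\langle t\rangle\to P$ consists of a map
  $\sh(t)\to P_{\le k-1}$ and a generator of $P$ with the resulting frame.
  By Corollary~\ref{cor:shape}, the first datum is a frame of
  $FP_{\le k-1}$ lying over $t$. Therefore
  \begin{equation}
    \label{eq:plexmap}
    \Map(\langle t\rangle,P)\simeq G_k(P)\times_{G_k(\one)}\{t\}.
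  \end{equation}
  Take $P=\langle t'\rangle$. This space is empty if $t'$ has dimension
  less than $k$, and is the space of paths from $t$ to $t'$ if $t'$ has
  dimension $k$. This proves the claims about $\Plex_n$.

  The category $\Comp_n$ is cocomplete, and each $G_k$ preserves colimits.
  Indeed, the colimit of a diagram $(P'_i,G_i)$ is
  $(\colim P'_i,\colim G_i)$ with the induced frames, and the case
  $n=\omega$ follows because truncation preserves these colimits. The
  functors $G_k$ also jointly detect equivalences. By \eqref{eq:plexmap},
  $R$ therefore preserves colimits and is conservative.

  Let $L$ be the left adjoint of $R$. The unit $\mathrm{id}\to RL$ is
  invertible on representables, because $\Plex_n$ is a full subcategory.
  Both functors preserve colimits, so the unit is invertible everywhere.
  As $R$ is conservative, the counit is invertible too.
\end{proof}

\section{The Computad of a Free $(\infty,n)$-Category}
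\label{sec:cats}

We now specialize to higher categories, and show that a free one
determines its computad. We begin by recalling what we need about Joyal's
category $\Theta$; see~\cite{berger,rezk,haugseng}.

Its objects are finite planar rooted trees $\theta$, each of which
describes a globular pasting scheme. Those of height at most $k$ form
$\Theta_k$, and the linear tree of height $k$ is the globe $D_k$. A
presheaf $X$ on $\Theta$ is \emph{Segal} if it is local for the spine
inclusions $\Spine\,\theta\subset\theta$, where $\Spine\,\theta$ is the
union of the cells of $\theta$. We put $X_k=X(D_k)$. A \emph{Segal
equivalence} is a map inverted by the localization onto Segal presheaves.

Segal presheaves are the algebras for a polynomial monad on globular
spaces, given by
\[ (TX)_k=\coprod_{\theta\in\Theta_k}\Map(\theta,X), \]
where $\theta$ is read as a globular set~\cite{haugseng,ch}. The case of
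$\Theta$ follows from that of the $\Theta_n$ by passing to the limit,
since this formula is independent of $n$. From now on $T$ is this monad.
Strict $\omega$-categories are the algebras with discrete spaces of cells.

An algebra is a \emph{$k$-category} if all its identity maps
$X_{j-1}\to X_j$ with $j>k$ are equivalences. The $k$-categories are
equivalent to the Segal presheaves on $\Theta_k$. Their inclusion has a
right adjoint, the \emph{$k$-core}, which discards the higher cells. So
they are closed under colimits, and $FQ$ is a $k$-category when $Q$ is a
$k$-computad.

An algebra is \emph{complete} if each $X_{j-1}\to X_j$ is an equivalence
onto the subspace of $j$-cells which are invertible for top-dimensional
composition. The complete $n$-categories are the
$(\infty,n)$-categories~\cite{rezk}, and we use the same definition for
$n=\omega$.

We will use the following combinatorial facts.
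\begin{itemize}
\item Every map in $\Theta_k$ factors uniquely as an \emph{active} map
  followed by an \emph{inert} one. The inert maps are the inclusions of
  pasting schemes. A map into $\theta$ lies in $\Spine\,\theta$ exactly
  when its inert image is a globe.
\item Each $\theta\in\Theta_k$ receives a unique active map from $D_k$.
  The restriction of $u\in X(\theta)$ along it is the \emph{composite} of
  $u$. The $k$-cells of $\theta$ are its vertices $d$ of height $k$, and
  we write $u_d\in X_k$ for the corresponding cells of $u$.
\item Deleting a leaf of height $j$ gives a map $\theta\to\theta'$. For
  Segal $X$, the map $X(\theta')\to X(\theta)$ is the base change of
  $X_{j-1}\to X_j$ along evaluation at that leaf.
\item For a vertex $d$ of height $k$ in $\theta\in\Theta_k$, deleting all
  vertices off the branch of $d$ gives a map $\sigma_d:\theta\to D_k$.
  These are exactly the maps $\theta\to D_k$ which do not factor through
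  $\partial D_k$.
\end{itemize}

We also use an induction principle: \emph{a subalgebra of $FQ$ which
contains the generators is all of $FQ$}. Here a subalgebra is a
monomorphism of algebras. The principle holds because, by
\eqref{eq:attach} and induction on $k$, each map $FQ_{\le k}\to FQ$
factors through such a subalgebra.

\subsection{Lengths}

For $k\ge1$, let $B^k\NN$ be the strict $k$-category with one cell in each
dimension below $k$, whose $k$-cells are the natural numbers under
addition. Sending every $k$-generator to $1$ defines a functor
$FQ_{\le k}\to B^k\NN$. The image $|c|_k$ of a $k$-cell $c$ is its
\emph{length}.

\begin{lem}
  \label{lem:length}
  Let $Q$ be a computad and $X=FQ$.
  \begin{enumerate}
  \item The $k$-core of $X$ is $FQ_{\le k}$.
  \item For $k\ge1$, the map $X_{k-1}\to X_k$ is a monomorphism, whose
    image consists of the cells of length zero.
  \item The algebra $X$ is complete.
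  \end{enumerate}
\end{lem}

\begin{proof}
  The inclusion of the point in $B^k\NN$ is a monomorphism. It is
  Conduch\'e, since a sum of natural numbers vanishes only if each term
  does. Let $Y\subset FQ_{\le k}$ be its pullback. By
  Theorem~\ref{thm:slice}, $Y$ is free on those generators of $Q_{\le k}$
  which it contains. These are the generators of dimension less than $k$,
  so $Y=FQ_{\le k-1}$.

  Thus $FQ_{\le k-1}\to FQ_{\le k}$ is an equivalence on cells of
  dimension less than $k$, and on $k$-cells it is the inclusion of those
  of length zero. The monad $T$ preserves filtered colimits, so the first
  two claims follow. An invertible $k$-cell has length zero, which gives
  the third.
\end{proof}

The complete algebras form a full subcategory. So the colimits defining
$FQ$ are also colimits of $(\infty,n)$-categories, and by induction we
would have obtained the same category $\Comp_n$ by working with complete
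algebras throughout.

\subsection{Uniqueness of the Generators}

Let $k\ge1$. A $k$-cell $c$ of an algebra $X$ is \emph{atomic} if it is
not an identity, and every $u\in X(\theta)$ with $\theta\in\Theta_k$ and
composite $c$ factors through one of the maps $\sigma_d$. Every $0$-cell
counts as atomic. The atomic cells form a union of components
$\At_kX\subset X_k$, defined without reference to any presentation.

\begin{lem}
  \label{lem:atomic}
  The generators of a computad $Q$ are atomic in $FQ$.
\end{lem}

\begin{proof}
  By Lemma~\ref{lem:length}, we may assume that $Q$ is a $k$-computad with
  $k\ge1$, and consider its $k$-generators. Put $X=FQ$. For a $k$-cell
  $c$, write $s_jc$ for its $j$-dimensional source, with $s_kc=c$, and set
  \[ \ell(c)=(|s_kc|_k,\;|s_{k-1}c|_{k-1},\;\dots,\;|s_1c|_1). \]
  Order these vectors lexicographically. We claim that if $c$ is the
  composite of $u\in X(\theta)$ and $d$ is a vertex of height $k$, then
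  \begin{equation}
    \label{eq:lex}
    \ell(c)\ge\ell(u_d),
  \end{equation}
  with equality only if $u$ factors through $\sigma_d$.

  Let $\theta_j$ be obtained from $\theta$ by deleting the vertices of
  height greater than $j$ which lie off the branch of $d$. Thus
  $\theta_k=\theta$ and $\theta_0=D_k$. Suppose that $u$ factors through
  $\theta_j$, with $j\ge1$. The vertices of height $j$ off the branch are
  leaves of $\theta_j$, and they label $j$-cells $w$ of $X$. Since length
  is additive,
  \[ |s_jc|_j=|s_ju_d|_j+\textstyle\sum_w|w|_j. \]
  If some $w$ has positive length, this coordinate of $\ell(c)$ is
  strictly larger than that of $\ell(u_d)$. Otherwise the two coordinates
  agree, every $w$ is an identity by Lemma~\ref{lem:length}, and $u$
  factors through $\theta_{j-1}$. Descending from $j=k$ proves the claim.

  Now let $g$ be a $k$-generator. Let $\nu:X\to B^k\NN$ send the
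  generators in the component of $g$ to $1$, and the others to $0$.
  Consider all cells of dimension less than $k$, together with the
  $k$-cells $b$ such that $\nu(b)=0$ or $\ell(b)\ge\ell(g)$. By
  \eqref{eq:lex} they form a subalgebra. It contains the generators, so it
  is all of $X$.

  Suppose that $g$ is the composite of $u$. Then $\nu(u_d)>0$ for some
  $d$, and so $\ell(g)\ge\ell(u_d)\ge\ell(g)$. Hence $u$ factors through
  $\sigma_d$. Finally, $g$ has length one, so it is not an identity.
\end{proof}

It remains to show that there are no other atoms, and that generators
acquire no new paths in $FQ$. For this we need base change along a
subpresheaf which need not be Segal.

\begin{lem}
  \label{lem:basechange}
  Let $X$ be a Segal presheaf on $\Theta_k$. Let $A\subset X$ be a
  subpresheaf such that $u\in A$ whenever $u\phi\in A$ for some active map
  $\phi$. Then pullback along $A\subset X$ preserves Segal equivalences
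  over $X$.
\end{lem}

\begin{proof}
  As $X$ is Segal, the Segal equivalences over $X$ are the strongly
  saturated class generated by the spine inclusions over
  $X$~\cite[5.5.4.15]{htt}. Pullback preserves colimits of presheaves, so
  it suffices to treat $\Spine\,\theta\subset\theta$ for a map
  $u:\theta\to X$.

  Let $I$ be the poset of inert subobjects $\theta'\subset\theta$ on which
  $u$ lies in $A$. For a map $\psi$ into $\theta$, consider the elements
  of $I$ through which $\psi$ factors. If $u\psi\notin A$, there are none.
  If $u\psi\in A$, there is a least one, the inert image of $\psi$, by the
  hypothesis on $A$. Evaluating pointwise, we find that
  \[ \theta\times_XA\simeq\colim_{\theta'\in I}\theta'. \]
  Since $\Spine\,\theta\cap\theta'=\Spine\,\theta'$, the pullback of
  $\Spine\,\theta\subset\theta$ is the colimit of the inclusions
  $\Spine\,\theta'\subset\theta'$. It is therefore a Segal equivalence.
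\end{proof}

\begin{thm}
  \label{thm:atoms}
  For every computad $Q$ and every $k$, the map
  $G_k(Q)\to\At_kFQ$ is an equivalence.
\end{thm}

\begin{proof}
  The case $k=0$ follows from Lemma~\ref{lem:length}. By the same lemma,
  we may otherwise assume that $Q=(Q',G)$ is a $k$-computad. Put $X=FQ$,
  $X'=FQ'$ and $\At=\At_kX$, and work with presheaves on $\Theta_k$. Note
  that $\Frm_kX'=\Frm_kX$.

  For a map $H\to\Frm_kX'$, let $X'[H]$ be the pushout of presheaves
  \[ X'\sqcup_{H\times\partial D_k}(H\times D_k). \]
  Its Segal localization is $F(Q',H)$, and its values are
  \[ X'[H](\theta)=X'(\theta)\sqcup\textstyle\coprod_dH, \]
  with one copy of $H$ for each map $\sigma_d$. Lemma~\ref{lem:atomic}
  gives a factorization
  \[ X'[G]\to X'[\At]\to X \]
  of a Segal equivalence.

  The second map is a monomorphism. On $X'(\theta)$ this follows from
  Lemma~\ref{lem:length}. On the summand indexed by $d$ it is a
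  restriction of $\sigma_d^*$, which is a composite of base changes of the
  monomorphisms $X_{j-1}\to X_j$. The summands have disjoint images, since
  $d$ is the only vertex of height $k$ at which $c\sigma_d$ has positive
  length.

  The image $A$ consists of the $u$ whose composite is an identity or an
  atom. Indeed, if the composite has length zero then so do all the $u_d$,
  and $u$ lies in $X'$. If it is an atom, $u$ lies in one of the other
  summands by definition. Restriction along an active map does not change
  the composite, so Lemma~\ref{lem:basechange} applies to $A$.

  The pullback of $X'[G]\to X$ along $A\subset X$ is $X'[G]\to X'[\At]$,
  which is thus a Segal equivalence. So the map of computads
  $(Q',G)\to(Q',\At)$ is inverted by $F$. By Theorem~\ref{thm:slice}, it
  is an equivalence.
\end{proof}

Let $\Free_n$ be the category whose objects are the
$(\infty,n)$-categories equivalent to some $FQ$ with $Q\in\Comp_n$, and
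whose morphisms are the Conduch\'e functors. We can now complete the proof
of the theorem stated in the introduction.

\begin{thm}
  \label{thm:free}
  For every $n\le\omega$, the functor $F:\Comp_n\to\Free_n$ is an
  equivalence.
\end{thm}

\begin{proof}
  The functor lands in $\Free_n$ by Theorem~\ref{thm:slice} and
  Lemma~\ref{lem:length}, and it is essentially surjective by definition.

  Extending a functor $FP_{\le k-1}\to FQ$ to $FP_{\le k}$ means lifting
  $G_k(P)\to\Frm_kFQ$ to $\Cell_kFQ$. Extending a map of computads means
  lifting the same map to $G_k(Q)$, which by Theorem~\ref{thm:atoms} is
  the subspace of atoms. By induction on $k$, and a limit if $n=\omega$,
  the map
  \[ \Map(P,Q)\to\Map(FP,FQ) \]
  is the inclusion of the functors which preserve atoms.

  By Theorem~\ref{thm:slice}, a Conduch\'e functor $FP\to FQ$ is an
  equivalence $FP\simeq FP'$ followed by the image of a map of computads
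  $P'\to Q$. Both preserve atoms, so it lies in the image.
\end{proof}

\subsection{Shapes in Practice}
\label{sec:examples}

We end with two consequences and an example. First, the shapes of cells
are finite, as one expects of pasting diagrams.

\begin{cor}
  The shape of every cell of $F\one$ is a finite colimit of plexes.
\end{cor}

\begin{proof}
  We use induction on the dimension $k$. The shape of a generator is a
  plex, by \eqref{eq:inverse} and \eqref{eq:plexmap}. By
  Lemma~\ref{lem:cond}, a diagram $u:\theta\to F\one$ has the same shape
  as its composite. Shapes are computed by a left adjoint, so this shape
  is a finite colimit of shapes of cells of $u$. Hence the lower
  dimensional cells and the $k$-cells of finite shape form a subalgebra of
  $F\one_{\le k}$ containing the generators.
\end{proof}

Next, let us return to the Eckmann--Hilton argument. The terminal computad
has one object and one generating arrow, and its $2$-generators form the
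set $\NN\times\NN$. Let $Q\subset\one_{\le2}$ consist of the object and
the generator $\alpha:\mathrm{id}\Rightarrow\mathrm{id}$. The
$2$-categories with contractible spaces of $0$-cells and $1$-cells are the
$E_2$-spaces, by~\cite{haugseng} and Dunn
additivity~\cite[5.1.2.2]{ha}, and $FQ$ is the free one on a point. Its
space of $2$-cells is therefore $\coprod_mB\Br_m$, where $\Br_m$ is the
braid group.

Since $F$ preserves pullbacks, $FQ\to F\one_{\le2}$ is a monomorphism. By
Theorem~\ref{thm:presheaf}, the plex of a $3$-cell from $\alpha^m$ to
$\alpha^r$ has automorphism group
\[ \Br_m\times\Br_r. \]
Strict computads have no room for these symmetries. The example also shows
that the terminal computad does not have a set of $3$-generators.

Finally, we draw a conclusion about strict polygraphs. One of these is a
\emph{homotopy polygraph}~\cite{chanavat} if the strict pushouts which
build its free $\omega$-category are also pushouts in $\Alg$. It is then a
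computad $Q$ for which both the generators and $FQ$ are discrete.

\begin{cor}
  A strict polygraph which admits a generator-preserving map to a homotopy
  polygraph is itself a homotopy polygraph.
\end{cor}

\begin{proof}
  Let $P\to Q$ be the map, and suppose the claim holds for
  $P_{\le k-1}$. The $k$-generators then make $P_{\le k}$ a computad over
  $Q_{\le k}$. All spaces of generators are discrete, so by
  Theorem~\ref{thm:presheaf} and \eqref{eq:plexmap} the map
  $P_{\le k}\to Q_{\le k}$ is $0$-truncated. Since $F$ preserves
  pullbacks, $FP_{\le k}\to FQ_{\le k}$ is $0$-truncated too. Its target
  is strict, hence so is its source. Strict $\omega$-categories form a
  full subcategory of $\Alg$, so $FP_{\le k}$ is also the strict pushout.
\end{proof}

Any pasting theorem for a polygraph thus extends to every polygraph lying
over it.

\section{Conclusion}

We have shown that the computads of a polynomial monad on presheaves of
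spaces over a direct category are themselves presheaves, and that a free
$(\infty,n)$-category determines its computad. Both results rest on the
fact that the universe is an algebra, which turns Conduch\'e maps into
data that can be given generator by generator.

\subsection{Future Directions}

\subsubsection{The Geometry of Plexes}

Our description of $\Plex_n$ is recursive and not geometric. The braid
groups found above suggest that its spaces of objects are moduli spaces of
string diagrams. We have not proved this. It would be interesting to know
whether each component has the homotopy type of a finite complex.

\subsubsection{Computads in Type Theory}

Proposition~\ref{prop:universe} uses little beyond a univalent universe
and a cartesian monad. It is natural to ask whether it can be carried out
in the type theory of~\cite{fas}, and whether the opetopic types defined
there can then be recovered as the many-to-one part of a type of all
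computads.

\end{document}
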